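\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\p}[1]{\mathbf{P}\left\{#1\right\}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\hyt}{\mathrm{ht}}

\begin{document}
\title{Unusually short reset words in random automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $\varepsilon>0$, a uniformly random binary automaton with $n$ states has a reset word of length at most $\varepsilon\sqrt n$ with probability bounded away from zero as $n\to\infty$. For small $\varepsilon$ the probability is at least $\varepsilon^5\exp(-2\pi^2/\varepsilon^2)$. This disproves the conjecture, recorded in Szyku{\l}a's 2026 list of open problems, that the shortest reset word has length $\Theta(\sqrt n)$ with high probability.

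Like Addario-Berry, Brandenberger, Hamdan and Kerriou, we bound a length by the time of the first coincidence among independent uniform samples. Applied to one letter, this idea shrinks the state set to a small multiple of $\sqrt n$ states, with positive probability. Applied to many short words at once, it merges the remaining states at a bounded average cost per state.
\end{abstract}
\maketitle

\section{\bf Introduction}

The subject of this paper is the lower tail of the time needed to synchronize a random automaton. We show that this tail is at least about as heavy as the lower tail of the height of a random tree, and thereby disprove a conjecture from \cite{Sz}.

A (binary) {\em automaton} on the state set $[n]=\{1,\ldots,n\}$ is a pair of maps $a,b:[n]\to[n]$, called {\em letters}. For a state $x$ and a word $w$ in the letters, $x\cdot w$ is the state reached from $x$ by applying the letters of $w$ from left to right. For $S\subset[n]$ we set $S\cdot w=\{x\cdot w:x\in S\}$, and we say $w$ {\em synchronizes} $S$ if $|S\cdot w|=1$. A {\em reset word} is a word which synchronizes $[n]$. The {\em reset threshold} $\rt(A)$ of an automaton $A$ is the length of its shortest reset word, and is infinite if there is none.

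Let $A_n$ be uniformly distributed over the $n^{2n}$ automata on $[n]$. An event holds {\em with high probability} if its probability tends to $1$ as $n\to\infty$. The following statement is supported by extensive computations.

\begin{conj}[{\cite[Section 2.7]{Sz}}]\label{conj}
With high probability, $\rt(A_n)=\Theta(\sqrt n)$.
\end{conj}

That is, there should be constants $0<c<C$ with $\p{c\sqrt n\le\rt(A_n)\le C\sqrt n}\to1$. Our main result is that no such $c$ exists.

\begin{thm}\label{thm:main}
There is $\varepsilon_0>0$ such that for every $\varepsilon\in(0,\varepsilon_0)$,
\[
\liminf_{n\to\infty}\p{\rt(A_n)\le\varepsilon\sqrt n}\ \ge\ \varepsilon^5\exp\left(-\frac{2\pi^2}{\varepsilon^2}\right).
\]
In particular Conjecture~\ref{conj} is false, and $\rt(A_n)/\sqrt n$ does not converge in probability to a positive constant, even along a subsequence.
\end{thm}

Conditioning on the existence of a reset word can only increase the probability in the theorem, and so can adding letters. Write $A_{n,q}$ for the automaton with $q$ independent uniformly random letters.

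\begin{cor}\label{cor:q}
For every $q\ge2$, the bound of Theorem~\ref{thm:main} holds for $A_{n,q}$. Moreover,
\[
\lim_{q\to\infty}\liminf_{n\to\infty}\p{\rt(A_{n,q})\le5\sqrt{n/\log q}}=1.
\]
\end{cor}

Most of our work goes into a bound for synchronizing small sets. Call a state $x$ {\em cyclic} if $x\cdot a^j=x$ for some $j\ge1$.

\begin{thm}\label{thm:sets}
There are constants $C,\eta>0$ with the following property. For each $n$, let $S$ be either a deterministic non-empty subset of $[n]$ or the set of cyclic states of $A_n$, and let $k=|S|$. Then with high probability, either $k>\eta\sqrt n$ or $S$ is synchronized by a word of length at most $Ck\log(\sqrt n/k)$.
\end{thm}

\subsection{Discussion}
Berlinkov \cite{Be} proved that $A_n$ has a reset word with high probability. Nicaud \cite{Ni} found one of length $O(n\log^3n)$. Chapuy and Perarnau \cite{CP} reduced this to $O(\sqrt n\log n)$ by relating reset words to heights of random trees. Martinsson \cite{Ma} then obtained length $O(\delta^{-1}\sqrt{n\log n})$ with probability $1-\delta$. The lower bounds in \cite{CP,Ma} are of order about $n^{1/3}$. The computations behind Conjecture~\ref{conj} include those of Kisielewicz, Kowalski and Szyku{\l}a \cite{KKS}, who found a mean close to $2.5\sqrt{n-5}$. We do not expect simulations to detect the effect in Theorem~\ref{thm:main}. It comes from very short trees, and a large random tree has height at most $\sqrt n$ with probability only about $5\cdot10^{-7}$.

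The closest earlier work is \cite{Ma}. We take from it the plan of first applying a power of $a$ and then merging the survivors in pairs; powers of $a$ are also used in \cite{Ni}, and greedy pairwise merging is classical \cite{Ep}. In \cite{Ma} each merge costs order $\log n$ letters. A reset word of length $\varepsilon\sqrt n$ then requires $a$ to have $O(\sqrt n/\log n)$ cyclic states, an event whose probability tends to zero. The same obstacle arises whenever the cost per merge tends to infinity, however slowly. The point of Theorem~\ref{thm:sets} is that the average cost is bounded when $k$ is a fixed small multiple of $\sqrt n$.

Our birthday estimates resemble those in the work of Addario-Berry, Brandenberger, Hamdan and Kerriou \cite{ABHK} on random trees with given degrees $d_1,\ldots,d_n$. Building on Camarri and Pitman \cite{CaP}, they generate the path to a random node from independent uniform points, thrown into intervals with lengths proportional to the degrees. The length of the path is then controlled by a birthday problem. When no degree is too large, $m$ points avoid a coincidence with probability at most $\exp(-cm^2\sum_id_i(d_i-1)/n^2)$; see \cite[Section 4]{ABHK}. For us the intervals are the fibres of the map $x\mapsto x\cdot u$, for a word $u$. We superimpose the fibres of all $2^r$ words of length $r$, which multiplies the exponent by order $2^r$ at a cost of only $r$ letters. The main new difficulty is to find independent uniform points at all, because the word we are building depends on the whole automaton.

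We should be clear about what is not proved. Theorem~\ref{thm:main} is compatible with $\rt(A_n)$ having order $\sqrt n$ {\em in probability}, where the constants may depend on the error probability. (The two notions are compared in \cite{Ja}.) It is also compatible with the conjecture in \cite{Sz} that the mean reset threshold has order $\sqrt n$. We decide neither statement, and we prove no upper bound to match the constant $2\pi^2$.

\subsection{Notation}
Logarithms are natural unless a base is shown, and $n$ is always assumed large. We write $|w|$ for the length of a word, $w_t$ for its $t$'th letter and $w_{\le t}$ for its prefix of length $t$. A word {\em merges} two states if it sends them to the same state.

An {\em edge} is a pair $(x,c)\in[n]\times\{a,b\}$. Its {\em tail} is $x$ and its {\em head} is $x\cdot c$. A set of states {\em spans} an edge if it contains both its tail and its head. Walks, paths and cycles are directed, and paths and cycles do not repeat states. Throughout we set
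\[
\gamma=10^{-5}\qquad\text{and}\qquad\varphi(x)=x\log(\sqrt n/x).
\]
The function $\varphi$ is increasing on $(0,\sqrt n/e]$.

\section{\bf An overview of the proofs}

\subsection{\bf A sampler and two birthday problems}
The $2n$ heads of $A_n$ are independent and uniform. We may therefore sample $A_n$ lazily, drawing a uniform state whenever we need a head which has not yet been revealed. Provided that each edge to be revealed is chosen using only earlier draws, the unrevealed heads remain independent and uniform given the revealed ones.

The first birthday problem concerns the letter $a$ alone. Let $Z$ be the number of cyclic states, and let $H$ be the least $h$ such that every state of $[n]\cdot a^h$ is cyclic. Let $T_n$ be a uniformly random rooted tree on $[n]$, with height $\hyt(T_n)$. By Joyal's bijection \cite{Jo}, $Z-1$ is distributed as the height of a random node of $T_n$, which is the quantity sampled in \cite{ABHK}. In this case its description by a first coincidence is exact and classical, and it leads to the following bound.

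\begin{prop}\label{prop:tree}
For all integers $1\le k\le n$ and all $h\ge0$,
\[
\p{Z\le k,\ H\le h}\ge\left(1-e^{-k^2/(2n)}\right)\p{\hyt(T_n)\le h}.
\]
\end{prop}

In the second birthday problem, coincidences are prescribed by a graph. When the graph is a disjoint union of cliques of sizes $d_1,d_2,\ldots$, the bound has the form quoted above from \cite{ABHK}.

\begin{prop}\label{prop:birthday}
Let $\Gamma$ be a simple graph on $[n]$ with $g$ adjacent pairs and maximum degree at most $\Delta$, where $\Delta\ge1$. Let $U_1,\ldots,U_{2m}$ be independent uniform elements of $[n]$. If $m\Delta^2\le\min(n,g)$, then
\[
\p{\text{no two of }U_1,\ldots,U_{2m}\text{ are adjacent in }\Gamma}\le\exp\left(-\frac{m^2g}{2n^2}\right).
\]
\end{prop}

\subsection{\bf From birthday problems to reset words}
Fix a small constant $\eta>0$ and a deterministic set $S_*\subset[n]$. A {\em source} is either $S_*$ or a set of the form
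\[
\mathcal O(X)=\{x\cdot a^j:x\in X,\ j\ge0\},\qquad X\subset[n],\quad|X|\le\log^2n.
\]
A set is {\em accessible} if it equals $S_0\cdot w$ for a source $S_0$ with $|S_0|\le\eta\sqrt n$ and a word $w$ with $|w|\le\sqrt n$. Such a set has a short description, and the sampler can find it while revealing only a small proportion of the edges.

\begin{prop}\label{prop:halve}
If $\eta$ is less than a suitable absolute constant, then with high probability the following holds. For every accessible set $S$ with $k=|S|\ge n^{0.49}$, there is a word $v$ with $|v|\le1000\varphi(k)$ and $|S\cdot v|\le k/2$.
\end{prop}

To deduce this from Proposition~\ref{prop:birthday} we need a graph $\Gamma$ and a supply of independent points. The next two propositions provide them. For a set $E$ of edges, say that $A_n-E$ is {\em $r$-rich} if there is a simple graph $\Gamma$ on $[n]$, with at least $2^rn/16$ adjacent pairs and maximum degree at most $n^{1/10}$, such that each adjacent pair is merged by some word of length $r$ along walks which avoid $E$. This property does not depend on the heads of the edges of $E$.

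\begin{prop}\label{prop:rich}
With high probability, $A_n-E$ is $r$-rich for every integer $r$ with $640\le r\le(\log_2n)/20$ and every set $E$ of at most $n/r^5$ edges.
\end{prop}

Next, suppose that each of the words $w^1,\ldots,w^R$, all of length $L$, is applied to a set $S$. A {\em time} is a pair $(i,t)$ with $1\le i\le R$ and $0\le t<L$. At time $(i,t)$, the states of $S\cdot w^i_{\le t}$ are {\em occupied} and the letter $w^i_{t+1}$ is {\em read}. Let $N(z,c)$ be the number of times at which $z$ is occupied and $c$ is read, and put
\begin{equation}\label{eq:MI}
M=\sum_{z\in[n]}\big(N(z,a)+N(z,b)\big),\qquad I=\sum_{z\in[n]}\big|N(z,a)-N(z,b)\big|.
\end{equation}
Part (ii) below says that long walks confined to a small set cannot use the two letters evenly at most of the states they visit. By choosing letters as evenly as we can, we will force the walks to visit many different states.

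\begin{prop}\label{prop:flow}
There is an absolute constant $\rho\in(0,1)$ such that with high probability both of the following hold.
\begin{enumerate}
\item[(i)] Every set $B$ of at most $\rho n$ states spans at most $(1+\gamma)|B|$ edges.
\item[(ii)] Let $k=|S|$, and suppose that $L\ge k\ge n^{0.49}$, that $kR(L+1)\le\rho n$, and that $|S\cdot w^i|\ge k/2$ for all $i$. For all such $S,w^1,\ldots,w^R$, we have $I>M/50$.
\end{enumerate}
\end{prop}

The five propositions are proved in Sections~\ref{sec:birthday}--\ref{sec:structure}. We now deduce the results of the introduction from them and from two known theorems. The first, due to Martinsson \cite[Theorem 1.3]{Ma}, states that with high probability
\begin{equation}\label{eq:pairs}
\text{every two states of $A_n$ are merged by a word of length at most $3\log_2n$.}
\end{equation}
The second, due to R\'enyi and Szekeres \cite{RS}, states that for every $y>0$,
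\begin{equation}\label{eq:RS}
\lim_{n\to\infty}\p{\hyt(T_n)\le y\sqrt n}=F(y):=\frac{8\sqrt2\,\pi^{5/2}}{y^3}\sum_{j\ge1}j^2\exp\left(-\frac{2\pi^2j^2}{y^2}\right).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
Take $\eta<1/e$ small enough that Proposition~\ref{prop:halve} applies and that $4000\eta\log(1/\eta)\le1$. If $S$ is deterministic, take $S_*=S$. Otherwise, note that the expected number of cycles of $a$ is at most $\sum_{j\le n}1/j$. With high probability there are thus at most $\log^2n$ cycles, and then $S=\mathcal O(X)$, where $X$ contains one state from each. In both cases we may assume that $S$ is a source, that $k\le\eta\sqrt n$, and that \eqref{eq:pairs} and the conclusion of Proposition~\ref{prop:halve} hold.

Apply that proposition repeatedly, until fewer than $n^{0.49}$ states remain. At every stage, the total length used so far is at most
\[
1000\sum_{j\ge0}\varphi(2^{-j}k)=1000\big(2\varphi(k)+2k\log2\big)\le4000\varphi(k)\le\sqrt n,
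\]
so the current set is indeed accessible. Let $k'\le\min(k,n^{0.49})$ be the number of states left. By \eqref{eq:pairs}, they can be synchronized with a further $3k'\log_2n\le500\varphi(k')\le500\varphi(k)$ letters. The theorem follows with $C=4500$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta=4C\varepsilon^4\log(1/\varepsilon)$, and take $\varepsilon$ small enough that $\varepsilon^4\le\eta$ and $\delta<\varepsilon$. Consider the event that
\[
Z\le\varepsilon^4\sqrt n\qquad\text{and}\qquad H\le(\varepsilon-\delta)\sqrt n.
\]
By Theorem~\ref{thm:sets}, on this event and outside an event of probability $o(1)$, the cyclic states are synchronized by a word $v$ of length at most $C\varphi(\varepsilon^4\sqrt n)=\delta\sqrt n$. Then $a^Hv$ is a reset word of length at most $\varepsilon\sqrt n$. Proposition~\ref{prop:tree} and \eqref{eq:RS} now give
\[
\liminf_{n\to\infty}\p{\rt(A_n)\le\varepsilon\sqrt n}\ge\left(1-e^{-\varepsilon^8/2}\right)F(\varepsilon-\delta).
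\]
As $\varepsilon\to0$ we have $\delta=o(\varepsilon^3)$, and hence $(\varepsilon-\delta)^{-2}=\varepsilon^{-2}+o(1)$. The right-hand side is therefore $(4\sqrt2\,\pi^{5/2}+o(1))\,\varepsilon^5\exp(-2\pi^2/\varepsilon^2)$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:q}]
The first claim follows by using only two letters. For the second, apply Theorem~\ref{thm:main} with $\varepsilon=5/\sqrt{\log q}$ to $\lfloor q/2\rfloor$ disjoint pairs of letters. These form independent copies of $A_n$, and $q\varepsilon^5\exp(-2\pi^2/\varepsilon^2)\to\infty$ as $q\to\infty$ because $2\pi^2<25$.
\end{proof}

\section{\bf Proofs of Propositions~\ref{prop:tree} and~\ref{prop:birthday}}\label{sec:birthday}

The first proof uses Pitman's double counting of forests \cite{Pi}.

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
Let $\mathcal F_j$ be the set of forests on $[n]$ consisting of $j$ rooted trees. Deleting one of the $n-j$ edges of a forest in $\mathcal F_j$, and rooting the detached subtree at the child end of that edge, gives a forest in $\mathcal F_{j+1}$. Each forest in $\mathcal F_{j+1}$ arises in exactly $nj$ ways: we choose any vertex, and attach to it the root of one of the $j$ other trees.

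This has two consequences. First, $(n-j)|\mathcal F_j|=nj|\mathcal F_{j+1}|$, so $|\mathcal F_j|=\binom{n-1}{j-1}n^{n-j}$. Second, deleting $j-1$ uniformly random edges from $T_n$ yields a uniform element of $\mathcal F_j$, and its height is at most $\hyt(T_n)$.

A map with $j$ cyclic states amounts to a forest in $\mathcal F_j$ together with a permutation of its roots, and $H$ is the height of the forest. Thus $\p{H\le h\mid Z=j}\ge\p{\hyt(T_n)\le h}$ for every $j$. Also
\[
\p{Z=j}=\frac{j!\,|\mathcal F_j|}{n^n}=\frac jn\prod_{i=1}^{j-1}\left(1-\frac in\right).
\]
This is the probability that the first repeat in a sequence of independent uniform elements of $[n]$ occurs at draw $j+1$. Hence $\p{Z>k}=\prod_{i=1}^k(1-i/n)\le e^{-k^2/(2n)}$, and the result follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:birthday}]
Let $B_j$ be the set of vertices adjacent to at least one of $U_1,\ldots,U_j$, and let $\xi_j=|B_j\setminus B_{j-1}|\in[0,\Delta]$. For $j\le m$ we have $|B_{j-1}|\le m\Delta$, so
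\[
\E[\xi_j\mid U_1,\ldots,U_{j-1}]=\frac1n\sum_{z\notin B_{j-1}}\deg_\Gamma(z)\ge\frac{2g-m\Delta^2}{n}\ge\frac gn.
\]
Since $m\xi_j/n\le1$ and $e^{-x}\le1-x/2$ on $[0,1]$, it follows that
\[
\E\left[e^{-m\xi_j/n}\mid U_1,\ldots,U_{j-1}\right]\le\exp\left(-\frac{mg}{2n^2}\right).
\]
If no two points are adjacent, then $U_{m+1},\ldots,U_{2m}$ all avoid $B_m$. This has probability at most $\E\,e^{-m|B_m|/n}\le\exp(-m^2g/(2n^2))$.
\end{proof}

\section{\bf Proof of Proposition~\ref{prop:halve}}\label{sec:halve}

We make many greedy attempts to halve $S$. If all of them fail, then the record of the attempts identifies a large number of independent birthday problems, none of which has a coincidence. This is so unlikely that we can take a union bound over all records.

Let $\rho$ be as in Proposition~\ref{prop:flow}. For an integer $k$ with $n^{0.49}\le k\le\eta\sqrt n$, set
\[
r=\left\lceil3\log_2\frac{\sqrt n}{k}\right\rceil,\quad L=200(r+1)k,\quad R=\left\lfloor\frac{\rho n}{2kL}\right\rfloor,\quad m=\left\lfloor\frac{k}{2r^5}\right\rfloor,\quad Q=\lceil\gamma RL\rceil.
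\]
Note that $3\log_2(1/\eta)\le r\le(\log_2n)/20$. We take $\eta\le\gamma\rho/16$, and small enough that for all these $k$,
\begin{equation}\label{eq:choice}
r\ge640,\qquad\frac{2^{r/3}}{512\,r^{10}}\ge\frac5\gamma,\qquad L\le1000\varphi(k),\qquad kL\le\frac{\rho n}{4}.
\end{equation}
The last requirement can be met because $k\varphi(k)\le\eta^2\log(1/\eta)\,n$. It follows that
\begin{equation}\label{eq:sizes}
\frac{\rho n}{4}\le kRL\le\frac{\rho n}{2},\qquad RL\ge\sqrt n,\qquad\frac{k}{2r^5}\le2m\le\gamma k,\qquad2mQ\le\frac{n}{r^5}.
\end{equation}

A {\em $k$-record} consists of:
\begin{itemize}
\item the name of a source, which is either the symbol $*$ or a set $X$ of at most $\log^2n$ states;
\item a word $w$ of length at most $\sqrt n$;
\item words $w^1,\ldots,w^R$ of length $L$;
\item a subset of the $RL$ times, whose elements are called {\em idle}.
\end{itemize}
The set of $k$-records is deterministic. By \eqref{eq:sizes}, its size is at most
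\begin{equation}\label{eq:records}
(n+1)^{\log^2n+1}\cdot2^{\sqrt n+1}\cdot4^{RL}\le e^{4RL}.
\end{equation}

Given a $k$-record, we sample $A_n$ in the following four steps. Times are ordered lexicographically, and every choice is made by a fixed rule from the information already revealed.
\begin{enumerate}
\item Find the named source $S_0$; if it is $\mathcal O(X)$, do this by revealing the $a$-edges leaving its states. Reveal the walks from $S_0$ along $w$, and let $S=S_0\cdot w$. Abort if $|S_0|>\eta\sqrt n$ or $|S|\ne k$. Otherwise, reveal the walks from $S$ along each of $w^1,\ldots,w^R$.
\item Call a state {\em spare} if it is occupied at some idle time and only one of the two edges leaving it has been revealed. Assign each spare state to the first idle time at which it is occupied. Abort unless at least $Q$ times are each assigned at least $2m$ states. Otherwise, choose $Q$ such times and $2m$ of the states assigned to each. The unrevealed edges leaving these states form $Q$ disjoint {\em groups} of size $2m$. Let $E$ be the union of the groups.
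\item Reveal all edges outside $E$. Abort if $A_n-E$ is not $r$-rich. Otherwise, choose a graph $\Gamma$ as in the definition of richness.
\item Reveal the heads of the edges of $E$.
\end{enumerate}
The record is {\em unlucky} if the procedure does not abort and no group contains two edges whose heads are adjacent in $\Gamma$.

\begin{lem}\label{lem:unlucky}
With high probability, there is no unlucky $k$-record for any $k\in[n^{0.49},\eta\sqrt n]$.
\end{lem}
\begin{proof}
Fix a $k$-record. Given the first three steps, the heads revealed in the fourth are independent and uniform. Proposition~\ref{prop:birthday} applies to each group, with $\Delta=n^{1/10}$ and $g\ge2^rn/16\ge n$. Since $m\ge k/(4r^5)$ and $2^{2r/3}\ge n/k^2$, the exponent in that proposition satisfies
\[
\frac{m^2g}{2n^2}\ge\frac{k^2\,2^r}{512\,r^{10}\,n}\ge\frac{2^{r/3}}{512\,r^{10}}\ge\frac5\gamma.
\]
The record is therefore unlucky with probability at most $e^{-5Q/\gamma}\le e^{-5RL}$. By \eqref{eq:records}, some $k$-record is unlucky with probability at most $e^{-RL}\le e^{-\sqrt n}$. Summing over $k$ proves the lemma.
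\end{proof}

Proposition~\ref{prop:halve} follows from Lemma~\ref{lem:unlucky}, the bound on $L$ in \eqref{eq:choice}, and the next lemma, which is deterministic.

\begin{lem}\label{lem:greedy}
Assume the conclusions of Propositions~\ref{prop:rich} and~\ref{prop:flow}. Let $S$ be an accessible set of size $k\ge n^{0.49}$, and suppose that $|S\cdot v|>k/2$ for every word $v$ of length $L$. Then some $k$-record is unlucky.
\end{lem}
\begin{proof}
The first two entries of the record are supplied by the accessibility of $S$. We construct $w^1,\ldots,w^R$ one after another, each from left to right. Throughout the whole construction we maintain a vector $J\in\mathbb Z^n$, which is initially zero.

Suppose that $w^i_{\le t}$ has been constructed, where $t<L$, and let $S'=S\cdot w^i_{\le t}$.
\begin{itemize}
\item If some word of length at most $r+1$ merges two distinct states of $S'$, append such a word. Cut it short if the length of $w^i$ would exceed $L$.
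\item Otherwise, declare the time $(i,t)$ idle. If $\sum_{z\in S'}J(z)\le0$, append $a$ and add $\mathbf 1_{S'}$ to $J$. If not, append $b$ and subtract $\mathbf 1_{S'}$ from $J$.
\end{itemize}
This defines a $k$-record, for which step (1) does not abort. Define $M$ and $I$ by \eqref{eq:MI}. Between $k/2$ and $k$ states are occupied at each time, so
\begin{equation}\label{eq:M}
\frac{\rho n}{8}\le\frac{kRL}{2}\le M\le kRL\le\frac{\rho n}{2}.
\end{equation}

We first show that the set $W$ of states occupied at idle times is large. The choice of letter at an idle time is the standard rule for balancing vectors \cite[Chapter 2]{AS}, and it increases $\|J\|_2^2$ by at most $|S'|$. The final vector $J$ thus has $\|J\|_2^2\le M$. It is supported on $W$, so $\|J\|_1\le\sqrt{|W|M}$.

Each $w^i$ contains fewer than $k/2$ complete merging words, and at most one which was cut short. It therefore has at most $k(r+1)=L/200$ times which are not idle. In total, such times contribute at most $kRL/200\le M/100$ to $M$. The contribution of the idle times to $N(z,a)-N(z,b)$ is exactly $J(z)$. Proposition~\ref{prop:flow}(ii) now gives
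\[
\frac{M}{50}<I\le\sqrt{|W|M}+\frac{M}{100},
\]
and hence $|W|\ge10^{-4}M=10\gamma M$.

Next we show that most states of $W$ are spare. Let $B$ be the set of all states seen in step (1). Finding $S$ involves at most $\eta\sqrt n(\sqrt n+1)\le2\eta n\le\gamma M$ states. The final sets $S\cdot w^i$ contain at most $kR\le\gamma M$ states in all. Thus $|B|\le(1+2\gamma)M\le\rho n$. Let $n_j$ be the number of states of $B$ which are tails of exactly $j$ revealed edges. The number of revealed edges is $|B|+n_2-n_0$, so Proposition~\ref{prop:flow}(i) gives $n_2-n_0\le\gamma|B|\le2\gamma M$. Only states of the final sets can count towards $n_0$, so $n_2\le3\gamma M$. It follows that at least $7\gamma M\ge3\gamma kRL$ states are spare.

The times which are assigned fewer than $\gamma k$ states account for at most $\gamma kRL$ spare states, and no time is assigned more than $k$. Hence at least $2\gamma RL\ge Q$ times are each assigned at least $\gamma k\ge2m$ states, and step (2) does not abort. Since $|E|=2mQ\le n/r^5$, Proposition~\ref{prop:rich} shows that step (3) does not abort either.

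Finally, consider the group belonging to an idle time $(i,t)$. For each of its tails $z$, the edge $(z,w^i_{t+1})$ was revealed in step (1). All edges of the group therefore carry the same letter $c$, namely the letter other than $w^i_{t+1}$. If two of the heads $z\cdot c$ and $z'\cdot c$ were adjacent in $\Gamma$, then $cu$ would merge $z$ and $z'$ for some word $u$ of length $r$. This is impossible, since $z$ and $z'$ are both occupied at an idle time. So the record is unlucky.
\end{proof}

\section{\bf Proofs of Propositions~\ref{prop:rich} and~\ref{prop:flow}}\label{sec:structure}

We begin with an observation about the sampler.

\begin{lem}\label{lem:hit}
Condition on the heads of some edges, all spanned by a set $B$, and fix a word $u$ of length $r$. The expected number of states $x$ whose walk along $u$ meets $B$ is at most $(r+1)|B|$.
\end{lem}
\begin{proof}
A walk which starts outside $B$ can first enter $B$ only by a fresh draw. It makes at most $r$ draws, so it meets $B$ with probability at most $r|B|/n$. There are also $|B|$ walks which start in $B$.
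\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rich}]
Fix $r$ in the stated range. All estimates below are uniform in $r$. Let $D=40r^42^r$, and note that $D\le n^{1/10}$.

A {\em fork} is a triple $(x,y,u)$ with $x<y$, $|u|=r$ and $x\cdot u=y\cdot u$, such that the walks from $x$ and $y$ along $u$ together contain $2r+1$ distinct states. The expected number of forks is
\[
\frac{2^r}{2}\cdot\frac{n(n-1)\cdots(n-2r)}{n^{2r}}=\left(\frac12-o(1)\right)2^rn.
\]
Call a fork {\em good} if at most $D$ forks (including itself) share a state with it, and no other fork has the same pair $(x,y)$.

Condition on $(x,y,u)$ being a fork, and on its two walks. Let $B$ be its set of states. If a fork with word $u'$ meets $B$, then one of its walks meets $B$, and its other walk meets the union of $B$ with the first. Two applications of Lemma~\ref{lem:hit} and a sum over $u'$ bound the expected number of such forks by
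\[
2^r\cdot(r+1)(2r+1)\cdot(r+1)(3r+2)\le D/4.
\]
So there are more than $D$ of them with probability at most $1/4$.

Now fix a word $u'\ne u$ of length $r$, and follow it from $x$ and from $y$. At the first letter where $u'$ differs from $u$, the two walks take distinct unrevealed edges. From then on they use only fresh draws, until a draw repeats a state already seen. They cannot merge without such a repeat, which has probability at most $2r(4r+1)/n$. The sum of this bound over $u'$ is $o(1)$. Thus the given fork is good with probability at least $3/4-o(1)$, and the expected number of good forks is at least $2^rn/4$.

A {\em packing} is a family of forks with distinct pairs $(x,y)$, such that each state belongs to at most $D$ of them. Let $\Pi$ be the largest size of a packing. The good forks form a packing, so $\E\Pi\ge2^rn/4$. Changing the head of one edge affects at most $D$ forks of any packing, and so changes $\Pi$ by at most $D$. The bounded differences inequality \cite{Mc}, applied to the $2n$ heads, gives
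\[
\p{\Pi<2^rn/8}\le\exp\left(-\frac{2(2^rn/8)^2}{2nD^2}\right)=\exp\left(-\frac{n}{320^2r^8}\right).
\]
With high probability, then, $\Pi\ge2^rn/8$ for every $r$ in the range.

If $|E|\le n/r^5$, then at most $D|E|\le40\cdot2^rn/r\le2^rn/16$ forks of a largest packing use an edge of $E$. The pairs $(x,y)$ of the remaining forks form the required graph $\Gamma$.
\end{proof}

For Proposition~\ref{prop:flow} we need to know that a walk cannot visit states of large in-degree too often. Let $d(z)$ be the number of edges with head $z$.

\begin{lem}\label{lem:degrees}
With high probability, $\max_zd(z)\le\log n$, and there is a set $Y$ of at most $\log n$ states such that every walk $x_1,\ldots,x_\ell$ satisfies
\[
\sum_{j:\,x_j\notin Y}d(x_j)\le7\ell+2\log n.
\]
\end{lem}
\begin{proof}
The first claim holds because $\p{d(z)\ge j}\le2^j/j!$.

Define the {\em weight} of a path or cycle to be the sum of $d(z)$ over its states. Condition on the presence of a given path or cycle with $v$ states. Its own edges contribute at most $v$ to its weight. The contribution of the other edges is stochastically dominated by a $\mathrm{Binomial}(2n,v/n)$ random variable $\xi$, and $\E e^\xi\le e^{4v}$. Its weight therefore exceeds $7v+t$ with probability at most $e^{-2v-t}$.

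There are at most $n2^v$ paths with $v$ states. Taking $t=2\log n$ and summing over $v$, we see that with high probability each such path has weight at most $7v+2\log n$, for every $v$. The expected number of cycles with $v$ states is at most $2^v$. Let $Y$ be the union of all cycles whose weight exceeds seven times their length. Then $\E|Y|\le\sum_vv2^ve^{-2v}=O(1)$, so $|Y|\le\log n$ with high probability.

Erasing loops in the order in which they are formed partitions the $\ell$ visits of a walk into cycles and one path. Each of these cycles either lies in $Y$ or has weight at most seven times its length, and the result follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flow}]
Choose $\rho$ so that $4e\rho^\gamma=1/2$. The probability that some set of $v$ states spans more than $(1+\gamma)v$ edges is at most
\[
\binom nv2^{2v}\left(\frac vn\right)^{(1+\gamma)v}\le\left(4e\left(\frac vn\right)^\gamma\right)^v.
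\]
This is at most $2^{-v}$ for $v\le\rho n$, and it tends to zero for each fixed $v$. Its sum over $v\le\rho n$ thus tends to zero, which proves (i).

We deduce (ii) from (i) and the conclusion of Lemma~\ref{lem:degrees}. Suppose that $S,w^1,\ldots,w^R$ are as in (ii), but that $I\le M/50$. Think of $N(f)$, for an edge $f=(z,c)$, as the flow along $f$. The flow splits almost evenly on leaving a typical state. We will show that it must then often join on entering a state, and that a sparse graph has no room for both.

Let $N^+(z)$ and $N^-(z)$ be the total flow on the edges with tail $z$ and with head $z$, respectively. Each of $N^+$ and $N^-$ sums to $M$. For each $i$, start a walk along $w^i$ from every state of $S$. Whenever several walks arrive at one state simultaneously, stop all but one of them. This gives $kR$ walks, which together traverse each edge $f$ exactly $N(f)$ times. In particular,
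\begin{equation}\label{eq:conserve}
\sum_z|N^+(z)-N^-(z)|\le2kR.
\end{equation}
Since $M\ge kRL/2$ and $L\ge k\ge n^{0.49}$, both $kR\log n$ and $RL\log^3n$ are $o(M)$, uniformly over all choices. No edge has flow greater than $RL$, so $N^-(z)\le RL\log n$ for all $z$. Applying Lemma~\ref{lem:degrees} to each walk, with its initial state removed, gives
\begin{equation}\label{eq:meandeg}
\sum_zd(z)N^-(z)\le7M+2kR\log n+RL\log^3n\le8M.
\end{equation}

We now compare the entropies of leaving and of entering a state. With the convention $0\log0=0$, let
\[
\mathcal H^\pm=\sum_zN^\pm(z)\log N^\pm(z)-\sum_fN(f)\log N(f).
\]
On the integers in $[0,n]$, the function $x\log x$ is $(1+\log n)$-Lipschitz. So \eqref{eq:conserve} gives $\mathcal H^-=\mathcal H^++o(M)$. By concavity, $-p\log p-(1-p)\log(1-p)\ge(1-|2p-1|)\log2$ for $p\in[0,1]$. Applying this with $p=N(z,a)/N^+(z)$, multiplying by $N^+(z)$ and summing over $z$ shows that $\mathcal H^+\ge(M-I)\log2$. Therefore
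\begin{equation}\label{eq:lower}
\mathcal H^-\ge(0.98\log2-o(1))M\ge0.65M.
\end{equation}

For each $z$ with $N^-(z)>0$, single out an incoming edge of largest flow, and let $s(z)$ be the total flow on the other incoming edges. Put $s(z)=0$ if $N^-(z)=0$. The quantity $\mathcal H^-$ is the sum of $N(f)\log(N^-(z)/N(f))$ over the edges $f$ of positive flow, where $z$ is the head of $f$. Since $\log x\le x-1$, the edge singled out at $z$ contributes at most $s(z)$. Since $\log x\le4+e^{-4}x$, any other edge $f$ with head $z$ contributes at most $4N(f)+e^{-4}N^-(z)$. By \eqref{eq:meandeg},
\[
\mathcal H^-\le5\sum_zs(z)+e^{-4}\sum_zd(z)N^-(z)\le5\sum_zs(z)+0.15M.
\]
Together with \eqref{eq:lower}, this yields
\begin{equation}\label{eq:side}
\sum_zs(z)\ge\frac M{10}.
\end{equation}

Finally, let $\mu(z)$ be the largest flow on an edge with head or tail $z$. For $t\ge0$, every edge with $N(f)>t$ is spanned by the set $\{z:\mu(z)>t\}$, which has at most $kR(L+1)\le\rho n$ elements. Applying (i) to these sets and integrating over $t$ gives
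\begin{equation}\label{eq:levels}
M\le(1+\gamma)\sum_z\mu(z).
\end{equation}
The largest flow entering $z$ is $N^-(z)-s(z)$. The largest flow leaving $z$ is $\frac12\big(N^+(z)+|N(z,a)-N(z,b)|\big)$. As $0\le s(z)\le N^-(z)$, both are at most
\[
N^-(z)-\frac{s(z)}2+\frac{|N(z,a)-N(z,b)|}2+\frac{|N^+(z)-N^-(z)|}2.
\]
Summing over $z$ and using \eqref{eq:conserve} and \eqref{eq:side}, we obtain
\[
\sum_z\mu(z)\le M-\frac M{20}+\frac M{100}+kR\le0.97M.
\]
This contradicts \eqref{eq:levels}, and (ii) follows.
\end{proof}

\end{document}
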